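# Lossy quantum interferometry in phase space: exact kernel and ultimate precision for all rotation axes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ultimate precision of a two-mode interferometer with equal losses in its arms when the probe has to sense rotations about more than one axis. In the spin phase space, photon loss is a convolution. We show that its kernel equals the heat kernel of the sphere up to a uniform error whose order we find exactly. The width of this kernel is known to set the precision for a single phase. For transmission $\eta\le1/2$ and any weighting of the three axes, we obtain the largest quantum Fisher information per photon in closed form and show that spin-squeezed states attain it asymptotically. The variances for two orthogonal axes, less the variance of the kernel, obey an uncertainty relation, and no probe beats shot noise on average over the axes. These last two statements fail for every $\eta>1/2$.

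## 1. Introduction

An interferometer turns a small difference between two optical paths into a measurable signal. With $N$ unentangled photons the phase error falls as $1/\sqrt N$, and entanglement can reduce it to $1/N$ [1]. Loss removes this improved scaling. If both arms have transmission $\eta$, the smallest phase variance is asymptotically [2–5]

$$\sigma^2=\frac{1-\eta}{\eta N}=\frac1{\tau N},\qquad \tau=\frac{\eta}{1-\eta}. \tag{1}$$

This lies below the shot-noise value $1/(\eta N)$ at every transmission. Klimov *et al.* [6] explained Eq. (1) in phase space. They wrote photon loss as a convolution of the spin Wigner function, derived a large-$N$ approximation to the kernel, and found its width to be $\sigma$.

A phase shift is a rotation of the sphere about one known axis, whereas the kernel is isotropic. In polarimetry, and whenever the axis is unknown when the probe is prepared, one needs sensitivity in several directions. The question is then how much of the resolution $\sigma$ a single probe can offer in all of them.

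In this paper we sharpen the result of [6] in two ways. First, we replace the approximate kernel by one with a uniform error bound of optimal order. Second, for $\eta\le1/2$ we solve the precision problem for an arbitrary weighting of the axes, with Eq. (1) as the rank-one case. The solution rests on an inequality that holds at finite $N$ for every probe.

Without loss, rotation sensing is well understood [7]. With noise, Albarelli and Demkowicz-Dobrzański [8] bounded weighted sums of Fisher informations by the purification method of [3,9]. Their bounds allow ancillas, which the interferometer of [6] does not have. We also use purifications, together with two existing ideas. One is the trade-off between the Fisher information of an output and of its environment, due to Faist *et al.* [10]. The other is that beyond 50% loss the environment holds a copy of the output [11]. The same loss level is known to disable a purity-based witness of single-mode nonclassicality [12]. Our new step is to use the remaining lost photons as a quantum reference for the local direction on the sphere.

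Section 2 defines the estimation problem and Sec. 3 describes the loss. Section 4 treats the kernel, Sec. 5 gives the precision limit and the optimal states, and Sec. 6 concludes. Proofs are in the appendices.

## 2. Interferometry with an unknown rotation axis

We regard $N$ photons in two modes as $N$ qubits in a permutation-symmetric state, that is, a spin $N/2$. The spin components are $J_k=\frac12\sum_i\mathsf s_k^{(i)}$, where $\mathsf s_k^{(i)}$ are Pauli matrices. The interferometer applies $\exp(-i\varphi\,\mathbf e\cdot\mathbf J)$ with small $\varphi$. The usual phase shift has $\mathbf e$ along $z$.

For an output state $\varrho$, the symmetric logarithmic derivatives $S_k$ and the quantum Fisher information matrix $F$ are defined by

$$-i[J_k,\varrho]=\tfrac12\{S_k,\varrho\},\qquad F_{kl}=\mathrm{Re}\,\mathrm{Tr}(\varrho S_kS_l). \tag{2}$$

A locally unbiased estimate of the angle about axis $k$ has variance $\Delta\varphi_k^2\ge1/F_{kk}$ [13]. Equation (2) and the Cauchy–Schwarz inequality give, for any observable $O$,

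$$F_{kk}=\langle S_k^2\rangle=\langle i[J_k,S_k]\rangle,\qquad F_{kk}\ge\frac{\langle i[J_k,O]\rangle^2}{\langle O^2\rangle}. \tag{3}$$

Our figure of merit is

$$\mathcal F_N(G)=\max_{\text{inputs}}\mathrm{Tr}(GF), \tag{4}$$

where $G$ is a real symmetric matrix with eigenvalues $g_1\ge g_2\ge g_3\ge0$. If the axis is random and is disclosed only before the measurement, $\mathrm{Tr}(GF)$ is the mean Fisher information for $G=\langle\mathbf e\mathbf e^T\rangle$. This is the random sensing task of [8]. By convexity of the Fisher information, it suffices to consider pure inputs.

## 3. Loss transformation

The number $n$ of surviving photons has the distribution $p_n=\binom Nn\eta^n(1-\eta)^{N-n}$. Given $n$, the output is the partial trace of the input over $L=N-n$ qubits. This map commutes with rotations, and sectors with different $n$ are orthogonal. Hence

$$F=\sum_{n=0}^Np_nF^{(n)}, \tag{5}$$

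where $F^{(n)}$ is the Fisher matrix of the $n$-photon marginal.

Equation (1) applied to each axis gives $\mathrm{Tr}F\le3\tau N$. The usual choice of purification, linear in the spin of the lost photons, gives $\mathrm{Tr}F^{(n)}\le2nN/L$ (Appendix B). Asymptotically this is $\mathrm{Tr}F\le 2\tau N$, the value for a probe that reaches the resolution $\sigma$ in both directions tangent to the sphere. We will see that for $\eta\le1/2$ the true maximum is smaller by the factor $1-\eta$.

## 4. Phase-space kernel of photon loss

We use the spin Wigner function [14], normalized to $4\pi/(N+1)$ as in [6]. Losing $L\ge1$ photons convolves it with

$$\mathcal L^N_L(\theta)=\frac{N+1}{n+1}\sum_{j=0}^{n}\frac{2j+1}{4\pi}\lambda_jP_j(\cos\theta),\qquad \lambda_j=\prod_{M=n+1}^{N}\sqrt{1-\frac{j(j+1)}{M(M+1)}}, \tag{6}$$

where $P_j$ are Legendre polynomials. Equation (6) is a product form of the known multipole expansion of the partial trace [15]. It suggests a comparison with the heat kernel

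$$H(\theta)=\sum_{j\ge0}\frac{2j+1}{4\pi}e^{-\sigma_L^2j(j+1)/2}P_j(\cos\theta),\qquad \sigma_L^2=\frac1{n+1}-\frac1{N+1}. \tag{7}$$

For $n\approx\eta N$ one has $\sigma_L\approx\sigma$, and the peak of $H$ has height about $1/(2\pi\sigma_L^2)$. Appendix A shows that for all $1\le L\le N$,

$$c\left(\frac1L+\frac1{n+1}\right)\le2\pi\sigma_L^2\max_\theta\left|\frac{n+1}{N+1}\mathcal L^N_L(\theta)-H(\theta)\right|\le26\left(\frac1L+\frac1{n+1}\right), \tag{8}$$

with an absolute constant $c>0$. Thus the error relative to the peak vanishes exactly when both the lost and the surviving photon numbers diverge.

Equation (8) confirms the Gaussian peak found in [6] and corrects that approximation far from the peak. At fixed $L/N$, the asymptotic formula of [6] has a second maximum at $\theta=\pi$, of height about $N/2\pi$. Since $H(\pi)$ is exponentially small, Eq. (8) gives $\mathcal L^N_L(\pi)=O(1)$, so that maximum is absent.

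A spin coherent state has angular variance $1/N$ in each direction. The kernel is at least this wide precisely when $\eta\le1/2$, which is the regime we now solve.

## 5. Ultimate precision and optimal states

Suppose first that $m=L-n\ge2$. Appendix B proves that for every input, every orthonormal frame and all $\alpha\ge\beta\ge0$,

$$\alpha^2F^{(n)}_{xx}+\beta^2\bigl(F^{(n)}_{yy}+F^{(n)}_{zz}\bigr)\le\frac{m+3}{m+1}\left[n(\alpha^2+\beta^2)+\frac{(m+\frac12)\,n^2}{(m-1)^2}(\alpha-\beta)^2\right]. \tag{9}$$

In particular,

$$\mathrm{Tr}F^{(n)}\le2n\left(1+\frac2{L-n+1}\right). \tag{10}$$

The value $2n$ is the maximum over separable states of $n$ qubits [16]. The advantage from entanglement therefore disappears as soon as $L-n$ is large, even if it is a vanishing fraction of $N$.

Averaging over the losses gives our main result, proved in Appendix C. **For every $0<\eta\le1/2$ and every $G\ge0$,**

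$$\boxed{\;\lim_{N\to\infty}\frac{\mathcal F_N(G)}{N}=\begin{cases}\tau g_1, & g_2\le\tau^2g_1,\\[4pt] \tau g_1+\dfrac{\tau}{1-\tau^2}\bigl(\sqrt{g_2}-\tau\sqrt{g_1}\bigr)^2, & g_2>\tau^2g_1.\end{cases}\;} \tag{11}$$

In the second case, which requires $\eta<1/2$, the quantity $\mathcal F_N(G)$ differs from $N$ times the right-hand side by only $O(1)$.

The first term, $\tau g_1N=g_1/\sigma^2$, is the single-phase limit. A second axis adds nothing until its relative weight exceeds $\tau^2$, and the smallest weight $g_3$ never contributes at leading order.

Let $x,y,z$ be the eigenvectors of $G$ belonging to $g_1,g_2,g_3$. The limit is attained by spin-squeezed states [17] centred on the $z$ axis, with angular variances $\xi/N$ along $y$ and $1/(\xi N)$ along $x$. Convolution with the kernel adds $\sigma^2$ to each variance, and measuring a spin component achieves

$$\Delta\varphi_x^2\simeq\sigma^2+\frac{\xi}{N},\qquad \Delta\varphi_y^2\simeq\sigma^2+\frac1{\xi N}. \tag{12}$$

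In the second case of Eq. (11), the optimal squeezing is $\xi=(\sqrt{g_2}-\tau\sqrt{g_1})/(\sqrt{g_1}-\tau\sqrt{g_2})$. In the first case one lets $\xi\to0$ slowly as $N$ grows.

No other probe improves on the trade-off (12). Let $\eta\le1/2$, and take any sequence of inputs for which $F_{xx}/N$ and $F_{yy}/N$ have positive limits. Then

$$\left(\frac1{F_{xx}}-\sigma^2\right)\left(\frac1{F_{yy}}-\sigma^2\right)\ge\frac{1-o(1)}{N^2}. \tag{13}$$

After subtraction of the kernel variance, the two precisions obey the same uncertainty relation as the widths of a Gaussian wave packet. Structures finer than a coherent state in both directions bring no benefit.

For equal weights, Eq. (11) becomes

$$\max\mathrm{Tr}F=2\eta N+o(N)\qquad(\eta\le1/2), \tag{14}$$

which a coherent state attains. Any joint estimate of the three angles therefore has total variance at least $9/\mathrm{Tr}F\ge(1-o(1))\,9/(2\eta N)$. This equals the quantum Cramér–Rao bound for coherent states sent along three orthogonal axes in equal shares. At $\eta=0.4$, for example, the two bounds of Sec. 3 allow $\mathrm{Tr}F$ up to $2N$ and $4N/3$, whereas the true limit is $0.8N$.

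The threshold is sharp. The twin-Fock state has $F_{xx}=F_{yy}\ge(1-o(1))\,\tau N/2$, a value noted in [2] and verified in Appendix C. For every $\eta>1/2$ it violates both Eq. (13) and Eq. (14).

## 6. Conclusions

Photon loss acts on the spin Wigner function as diffusion on the sphere, up to a relative error of exact order $1/L+1/(n+1)$. The diffusion width gives the ultimate precision for one axis. For $\eta\le1/2$, Eq. (11) gives the ultimate precision for any weighting of the axes, and squeezed states remain optimal throughout. A gain over shot noise about one axis is available at any transmission, but an asymptotic gain on average over all axes is available if and only if $\eta>1/2$.

These results concern two-mode probes without ancillas. They characterize the quantum Fisher matrix, so a joint measurement of several angles may incur an additional cost. We have not determined the optimum for several axes when $\eta>1/2$.

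## Appendix A. Heat-kernel approximation

The Wigner function of an $N$-photon coherent state, at angle $\theta$ from its centre, is [14]

$$\sum_{j=0}^N\frac{2j+1}{N+1}\sqrt{c^N_j}\,P_j(\cos\theta),\qquad c_j^N=\frac{N!\,(N+1)!}{(N-j)!\,(N+j+1)!}.$$

Coherent-state projectors span all operators, and loss maps each to the $n$-photon coherent state with the same centre. Harmonics of degree $j\le n$ are therefore multiplied by $\frac{N+1}{n+1}(c_j^n/c_j^N)^{1/2}$, and higher ones are removed. Since $c_j^{M-1}/c_j^M=1-j(j+1)/[M(M+1)]$, Eq. (6) follows.

Set $\lambda_j=0$ for $j>n$, and write $x_j=j(j+1)$ and $d_M=1/[M(M+1)]$. Summing over $n<M\le N$ gives $\sum d_M=\sigma_L^2$. Define $\varepsilon=\sum d_M^2/\sigma_L^4\le1$. For $y\ge0$,

$$e^{-y/2}(1-y^2)_+\le(1-y)_+^{1/2}\le e^{-y/2-y^2/4}.$$

The left inequality follows from $e^y\ge1+y$, and the right one from the series for $\ln(1-y)$. Put $y=x_jd_M$, multiply over $M$, and write $z_j=\sigma_L^2x_j$. This gives

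$$e^{-z_j/2}\bigl(1-e^{-\varepsilon z_j^2/4}\bigr)\le e^{-z_j/2}-\lambda_j\le\varepsilon z_j^2e^{-z_j/2}. \tag{A.1}$$

All these differences are nonnegative and $|P_j|\le P_j(1)=1$, so the maximum in Eq. (8) occurs at $\theta=0$.

For the upper bound, use $z^2e^{-z/4}\le64/e^2$ and

$$\sum_{j\ge1}(2j+1)e^{-z_j/4}\le\frac32\sum_{j\ge1}(x_j-x_{j-1})e^{-\sigma_L^2x_j/4}\le\frac6{\sigma_L^2}.$$

The middle expression in Eq. (8) is then at most $192\varepsilon/e^2<26\varepsilon$. Moreover, $\varepsilon\le d_{n+1}/\sigma_L^2\le1/L+1/(n+1)$.

For the lower bound, let $j_0=\lceil1/\sigma_L\rceil\le2/\sigma_L$ and keep only $j_0\le j<2j_0$. On this range $1\le z_j\le16$ and $\sum(2j+1)\ge3/\sigma_L^2$. By Eq. (A.1), the middle expression in Eq. (8) is at least an absolute constant times $\varepsilon$. The Cauchy–Schwarz inequality gives $\varepsilon\ge1/L$. If $L\ge n+1$, the first $n+1$ values of $d_M$ exceed $1/[4(n+1)^2]$, so also $\varepsilon\ge1/[16(n+1)]$. This proves Eq. (8).

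Finally, Poisson summation of Eq. (7) at $\theta=\pi$ gives $H(\pi)=O\bigl(\sigma_L^{-3}e^{-\pi^2/2\sigma_L^2}\bigr)$.

## Appendix B. Bound for a fixed number of lost photons

Let $\Psi$ be a pure symmetric input, and let $\langle\cdot\rangle$ denote its expectation value. Divide the photons into groups $B$, $C$ and $R$ of sizes $n\ge1$, $n'\ge1$ and $m\ge2$. Group $B$ is the output, while $C$ and $R$ are lost. Superscripts indicate the group on which an operator acts. The operators $S_k^B$ and $S_k^C$ are the logarithmic derivatives of the respective marginals, extended by zero outside the symmetric subspace.

We need three facts.

**(i)** Let $h$ be Hermitian and act outside $B$, and let $u>0$. By Eq. (3),

$$uF^{(n)}_{kk}=\langle i[uJ_k^B-h,S_k^B]\rangle\le2\|(uJ_k^B-h)\Psi\|\sqrt{F^{(n)}_{kk}}.$$

This yields the purification bound [3,9]

$$u^2F^{(n)}_{kk}\le4\|(uJ_k^B-h)\Psi\|^2. \tag{B.1}$$

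**(ii)** Let $D_k=\frac12\sum_iw_i\mathsf s_k^{(i)}$ with real weights, and put $t_k=\langle\mathsf s_k^{(1)}\mathsf s_k^{(2)}\rangle$. Permutation symmetry gives $\sum_kt_k=1$ and

$$4\|D_k\Psi\|^2=(1-t_k)\sum_iw_i^2+t_k\Bigl(\sum_iw_i\Bigr)^2.$$

The weights may depend on $k$. If $\sum w_i^2$ and $(\sum w_i)^2$ do not, then

$$4\sum_k\|D_k\Psi\|^2=2\sum_iw_i^2+\Bigl(\sum_iw_i\Bigr)^2. \tag{B.2}$$

Taking $w_i=1$ on $B$ and $w_i=-n/L$ elsewhere gives the bound $2nN/L$ of Sec. 3.

**(iii)** On symmetric two-qubit states, $\mathsf s^{(1)}\times\mathsf s^{(2)}$ acts as $i(\mathsf s^{(1)}-\mathsf s^{(2)})$. One checks this on the three triplet states. Summing over pairs gives

$$(\mathbf J^C\times\mathbf J^R)\Psi=\tfrac i2\bigl(m\mathbf J^C-n'\mathbf J^R\bigr)\Psi. \tag{B.3}$$

**Choice of purification.** Fix $\alpha\ge\beta>0$. Put $u=(\alpha,\beta,\beta)$, $v=(\beta,\alpha,\alpha)$, $\nu=n/n'$ and $T_n=\sum_ku_k^2F^{(n)}_{kk}$. Define

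$$D_k=u_kJ_k^B-\nu v_kJ_k^C-\frac{n(u_k-v_k)}{m-1}J_k^R,\qquad X_k=\frac1{v_k}\sum_{l,q}\epsilon_{klq}\,u_q^2\,J_l^RS_q^C.$$

Each $X_k$ is Hermitian and acts outside $B$. Equation (B.1) therefore gives, for every real $\kappa$,

$$T_n\le4\sum_k\|(D_k-\kappa X_k)\Psi\|^2. \tag{B.4}$$

**The cross term.** Fix $q$. For distinct photons $i,i'$ outside $C$, the number $a_{kl}=\langle S_q^C\mathsf s_k^{(i)}\mathsf s_l^{(i')}\rangle$ is real, independent of $i,i'$, and symmetric in $k,l$. For $k\ne l$ the Pauli matrices of a single photon anticommute, so

$$\langle S_q^CJ_l^RJ_k^B\rangle=\frac{nm}4a_{kl},\qquad \mathrm{Re}\langle S_q^CJ_l^RJ_k^R\rangle=\frac{m(m-1)}4a_{kl}.$$

Consequently,

$$\mathrm{Re}\langle S_q^CJ_l^RD_k\rangle=v_k\left[\frac{nm}4a_{kl}-\nu\,\mathrm{Re}\langle S_q^CJ_k^CJ_l^R\rangle\right].$$

The symmetric term vanishes on contraction with $\epsilon_{klq}$. For the other term we use Eq. (B.3). The expectation $\langle S_q^CJ_q^R\rangle$ is real, and Eq. (3) gives $\mathrm{Re}\bigl(i\langle S_q^CJ_q^C\rangle\bigr)=-F^{(n')}_{qq}/2$. Hence

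$$\sum_k\mathrm{Re}\langle X_kD_k\rangle=-\nu\sum_qu_q^2\,\mathrm{Re}\langle S_q^C(\mathbf J^C\times\mathbf J^R)_q\rangle=\frac{\nu m}4\,T_{n'}. \tag{B.5}$$

**The quadratic term.** For distinct $k,l,q$ one has $u_q/v_k=r_l$, where $r=(\beta/\alpha,1,1)$. Introduce the spin-1 matrices $(I_l)_{kq}=i\epsilon_{klq}$ and the three-component vector $\chi_q=u_qS_q^C\Psi$. Then

$$iX_k\Psi=\Bigl(\sum_lr_lJ_l^R\otimes I_l\,\chi\Bigr)_k,\qquad \|\chi\|^2=T_{n'}.$$

Group $R$ has spin $m/2$ in $\chi$. For $r=(1,1,1)$ the operator is $\mathbf J^R\cdot\mathbf I$, with eigenvalues $m/2$, $-1$ and $-m/2-1$. For $r=(-1,1,1)$ it is unitarily equivalent to $-\mathbf J^R\cdot\mathbf I$, by a rotation of $R$ through $\pi$ about $x$. Our $r$ is a convex combination of these two choices, so the operator norm is at most $m/2+1$. Therefore

$$4\sum_k\|X_k\Psi\|^2\le(m+2)^2\,T_{n'}. \tag{B.6}$$

Insert Eqs. (B.5) and (B.6) into Eq. (B.4), with $\kappa=\nu m/(m+2)^2$. The result is

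$$T_n+\frac{\nu^2m^2}{(m+2)^2}\,T_{n'}\le4\sum_k\|D_k\Psi\|^2. \tag{B.7}$$

**Two special cases.** First take $n'=n$, so that $m=L-n$. For each $k$ the weights of $D_k$ satisfy

$$\sum w_i^2=n(\alpha^2+\beta^2)+\frac{mn^2(\alpha-\beta)^2}{(m-1)^2},\qquad \Bigl(\sum w_i\Bigr)^2=\frac{n^2(\alpha-\beta)^2}{(m-1)^2}.$$

By Eq. (B.2), the right-hand side of Eq. (B.7) is twice the square bracket in Eq. (9). Also,

$$\frac2{1+m^2/(m+2)^2}=1+\frac{2(m+1)}{(m+1)^2+1}\le\frac{m+3}{m+1}.$$

This proves Eq. (9). The case $\beta=0$ follows by continuity, and mixed inputs follow by convexity.

Second, take $\alpha=\beta=1$ and any $n'$. Equations (B.2) and (B.7) give

$$\mathrm{Tr}F^{(n)}+\frac{\nu^2m^2}{(m+2)^2}\,\mathrm{Tr}F^{(n')}\le2n(1+\nu),\qquad n+n'+m=N. \tag{B.8}$$

## Appendix C. Asymptotics and attainability

**Upper bound for $\eta<1/2$.** For $\alpha\ge\beta\ge0$, let

$$\phi(y)=y(\alpha^2+\beta^2)+\frac{y^2(\alpha-\beta)^2}{1-2y}.$$

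Fix $\eta'\in(\eta,1/2)$. Uniformly for $n\le\eta'N$, the right-hand side of Eq. (9) is $N\phi(n/N)+O(1)$. The other sectors have exponentially small probability and obey $\mathrm{Tr}F^{(n)}\le n(n+2)$.

Expand $\phi$ about $\eta$ to first order, with a quadratic remainder. Since $n/N$ has mean $\eta$ and variance $O(1/N)$, Eq. (5) gives

$$\alpha^2F_{xx}+\beta^2(F_{yy}+F_{zz})\le N\phi(\eta)+O(1), \tag{C.1}$$

where

$$\phi(\eta)=K(\alpha^2+\beta^2-2\tau\alpha\beta)=\tau\alpha^2+K(\beta-\tau\alpha)^2,\qquad K=\frac\tau{1-\tau^2}.$$

Choose $\alpha=\sqrt{g_1}$ and $\beta=\max(\sqrt{g_2},\tau\sqrt{g_1})$. In its eigenframe $G\le\mathrm{diag}(\alpha^2,\beta^2,\beta^2)$. This proves the upper bound in Eq. (11), with an $O(1)$ remainder.

**Upper bound for $\eta=1/2$.** Write $T_n=\mathrm{Tr}F^{(n)}$ and take $m=\lceil N^{1/4}\rceil$. Let $I$ be the set of $n$ with $|n-(N-m)/2|\le N^{3/4}$. It is invariant under $n\mapsto n'=N-m-n$.

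On $I$ we have $\nu=1+O(N^{-1/4})$. Equation (B.8) gives first $T_n=O(N)$ and then

$$T_n+T_{n'}\le2N+O(N^{3/4}).$$

The binomial distribution is symmetric, so $p_{n'}=p_{n+m}$. It is also unimodal, so

$$\sum_n|p_{n+m}-p_n|\le2m\max_np_n=O(N^{-1/4}).$$

Therefore $\sum_Ip_nT_{n'}=\sum_Ip_nT_n+O(N^{3/4})$. By Hoeffding's inequality, the sectors outside $I$ contribute $o(1)$. It follows that $\mathrm{Tr}F\le N+O(N^{3/4})$. Since $\mathrm{Tr}(GF)\le g_1\mathrm{Tr}F$, this is the upper bound in Eq. (11) at $\tau=1$.

**Attainability.** For fixed $\xi>0$, take the normalized input

$$|\psi_\xi\rangle\propto\sum_{0\le2r\le N}\frac{\sqrt{(2r)!}}{2^rr!}\left(\frac{1-\xi}{1+\xi}\right)^r|N-2r,\,2r\rangle.$$

Its amplitudes decay geometrically. They are those of a squeezed vacuum of the second mode $b$, with $\langle(b+b^\dagger)^2\rangle=1/\xi$ and $-\langle(b-b^\dagger)^2\rangle=\xi$.

On $|N-k,k\rangle$ we have $J_z=N/2-k$ and $J_x^2+J_y^2=N(k+\frac12)-k^2$. The matrix element of $J_x^2-J_y^2$ between $k$ and $k+2$ is

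$$\tfrac12\sqrt{(k+1)(k+2)(N-k)(N-k-1)}=\tfrac N2\sqrt{(k+1)(k+2)}+O\bigl((k+1)^2\bigr).$$

Hence

$$\langle J_z\rangle=\frac N2+O(1),\qquad 4\langle J_x^2\rangle=\frac N\xi+O(1),\qquad 4\langle J_y^2\rangle=N\xi+O(1).$$

Loss maps $\langle J_z\rangle$ to $\eta\langle J_z\rangle$, and $\langle J_k^2\rangle$ to $\eta^2\langle J_k^2\rangle+\eta(1-\eta)N/4$. Equation (3), with $O=J_y$ and with $O=J_x$, now gives

$$F_{xx}\ge\frac{\tau N}{1+\tau\xi}-O(1),\qquad F_{yy}\ge\frac{\tau N}{1+\tau/\xi}-O(1), \tag{C.2}$$

which is Eq. (12).

If $g_2>\tau^2g_1$, take $\xi=(\beta-\tau\alpha)/(\alpha-\tau\beta)$ with $\alpha=\sqrt{g_1}$ and $\beta=\sqrt{g_2}$. Then

$$g_1F_{xx}+g_2F_{yy}\ge NK\bigl[\alpha(\alpha-\tau\beta)+\beta(\beta-\tau\alpha)\bigr]-O(1),$$

which matches Eq. (C.1). Otherwise let $N\to\infty$ and then $\xi\to0$, which gives the limit $\tau g_1$. This completes the proof of Eq. (11).

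**The uncertainty relation.** Let $f_x,f_y>0$ be the limits of $F_{xx}/N$ and $F_{yy}/N$. For $\eta<1/2$, apply Eq. (C.1) with both orderings of the axes. This gives

$$(K-f_x)\alpha^2+(K-f_y)\beta^2\ge2K\tau\alpha\beta\qquad\text{for all }\alpha,\beta\ge0.$$

Thus $(K-f_x)(K-f_y)\ge K^2\tau^2$, which rearranges to

$$\left(\frac1{f_x}-\frac1\tau\right)\left(\frac1{f_y}-\frac1\tau\right)\ge1.$$

For $\eta=1/2$ the same inequality is equivalent to $f_x+f_y\le1$, proved above. This establishes Eq. (13).

**Failure above the threshold.** For even $N$, the input $|N/2,N/2\rangle$ becomes a mixture of spin states $|j,\mu\rangle$. The occupations $j\pm\mu$ are independent binomial variables, so $j/N\to\eta/2$ and $\mathbb E\mu^2=\eta(1-\eta)N/4$.

Take $O=\{J_y,J_z\}$, for which $i[J_x,O]=2(J_y^2-J_z^2)$. Then

$$\langle i[J_x,O]\rangle=\mathbb E\bigl[j(j+1)-3\mu^2\bigr]=\tfrac14\eta^2N^2+O(N),$$

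$$\langle O^2\rangle\le\mathbb E\bigl[(j+\tfrac12)^2(2\mu^2+\tfrac12)\bigr]=\tfrac18\eta^3(1-\eta)N^3\,(1+o(1)).$$

Equation (3) and axial symmetry give $F_{xx}=F_{yy}\ge(1-o(1))\,\tau N/2$. For $\eta>1/2$ their sum exceeds $2\eta N$ at leading order. Together with the single-axis bound $F_{kk}\le1/\sigma^2$ [2–4], this also makes the left-hand side of Eq. (13) at most $(1+o(1))/(\tau N)^2$, where now $\tau>1$.
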